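\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Fr}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\bD}{{\blacklozenge}}
\newcommand{\bB}{{\blacksquare}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\ov}{\overline}

\begin{document}

\title{Canonicity via Translation for Arbitrary Lattice Expansions}
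\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conradie, Palmigiano and Zhao transferred the canonicity of inductive inequalities from classical modal logic to normal expansions of bi-intuitionistic logic, and left open the case of arbitrary normal distributive lattice expansions. De Rudder and Palmigiano later treated that case for a subclass of the analytic inductive inequalities. We obtain the transfer for all inductive inequalities, with or without distributivity.

This follows from an exact reduction which does not depend on syntactic shape. For every signature of monotone lattice expansions we give a translation into classical normal polyadic tense logic. It is full and faithful for every axiomatic extension, it preserves and reflects Sahlqvist and inductive shape, and \emph{an arbitrary set of inequalities is canonical if and only if its translation is}. We also show that the G\"odel-McKinsey-Tarski translations used in the earlier work admit no such reduction, already for intuitionistic modal logics.
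\end{abstract}

\maketitle

\section{Introduction}

Sahlqvist's theorem \cite{Sa} singles out, by their shape, modal formulas which are both first-order definable and canonical. Goranko and Vakarelov \cite{GV} extended it to the inductive formulas of classical polyadic modal logic. Analogues have been proved by direct methods for logics of normal distributive lattice expansions (DLEs) \cite{GNV,CP12} and of normal lattice expansions (LEs) \cite{CP19}. A recurring question is whether these analogues can be deduced from the classical theorem by translation.

For correspondence much is known \cite{GNV,CPZ,Ha25}, but canonicity has proved harder. Gehrke, Nagahashi and Venema \cite{GNV} raised the problem of embedding arbitrary distributive modal algebras into Boolean algebras with operators compatibly with canonical extensions. Conradie, Palmigiano and Zhao \cite{CPZ} used parametric G\"odel-McKinsey-Tarski (GMT) translations to transfer the canonicity of inductive inequalities to normal expansions of \emph{bi-Heyting} algebras, and left the case of normal DLEs open. The best result we know in that case is due to De Rudder and Palmigiano \cite{DP}. It covers the \emph{transferable} inequalities, a subclass of the analytic inductive ones, and so omits Sahlqvist inequalities as simple as $\Box\Diamond p\leq\Diamond p$. It also reduces the problem to a new canonicity theorem for slanted algebras, rather than to the classical theorem.

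Two questions remain: (1) does classical canonicity transfer to all inductive inequalities, over all normal DLEs and beyond; and (2) can the canonicity of an \emph{arbitrary} lattice-based logic be reduced to that of a classical normal modal logic? We answer both positively, for all bounded lattices with operations that are monotone or antitone in each coordinate.

The translations of \cite{CPZ} rest on one embedding of the lattice into a Boolean algebra, which must have both adjoints. We use instead two order-embeddings, each with one adjoint. Such a pair exists for every lattice expansion (Proposition \ref{prop:rep}) and always lifts to canonical extensions (Proposition \ref{prop:lift}). The associated translation inserts a modality where the polarity of the connectives changes, and for this reason preserves and reflects inductive shape (Proposition \ref{prop:shape}).

Our main result, Theorem \ref{thm:exact}, says that this translation is full and faithful over every set of axioms, and that a set of inequalities is canonical exactly when its translation is. The transfer of canonicity for all inductive LE- and DLE-inequalities follows (Theorem \ref{thm:transfer}). That inductive inequalities are canonical in normal signatures is known \cite{CP12,CP19}; the contribution, as in \cite{CPZ,DP}, is the reduction. Our translation differs from that of \cite{CPZ}, and for Theorem \ref{thm:exact} it has to: there is a consistent, non-canonical intuitionistic modal logic whose GMT translation in the sense of \cite{CPZ} is inconsistent (Proposition \ref{prop:obstruction}).

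Section \ref{sec:prelim} fixes terminology. Section \ref{sec:gmt} reviews earlier translations and gives the counterexample just mentioned. Section \ref{sec:template} introduces the new translation and its semantic template, which Section \ref{sec:inst} instantiates. The transfer theorems are in Sections \ref{sec:corr} and \ref{sec:canon}, and Section \ref{sec:concl} concludes.

\section{Preliminaries on lattice expansions and their logics}\label{sec:prelim}

\subsection{Languages and algebraic semantics}

We regard $\{1,\partial\}$ as a group with unit $1$. An \emph{order-type} is a tuple $\eta\in\{1,\partial\}^n$, and $\eta^\partial$ is obtained by changing every entry. For a bounded lattice $L$, let $L^1:=L$, let $L^\partial$ be the order dual, and let $L^\eta:=\prod_i L^{\eta(i)}$, with order $\leq^\eta$. Finite joins and meets include the empty ones, and directed sets are nonempty.

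A \emph{signature} $\cL$ consists of disjoint sets $\cF$ and $\cG$ of connectives. Each $h\in\cF\cup\cG$ has an arity $n_h\geq 0$, an order-type $\eps_h$ over $n_h$, and a set $N_h\subseteq\{1,\dots,n_h\}$ of \emph{normal coordinates}. Formulas are built from variables using $\bot,\top,\wedge,\vee$ and these connectives. To treat the two families at once, put
\[
(\theta_h,\eta_h):=\begin{cases}(1,\eps_h)&\text{if }h\in\cF,\\ (\partial,\eps_h^\partial)&\text{if }h\in\cG.\end{cases}
\]

\begin{definition}
An \emph{$\cL$-algebra} is a bounded lattice $\A$ equipped, for each $h\in\cF\cup\cG$, with a monotone map $h\colon\A^{\eta_h}\to\A^{\theta_h}$ which preserves finite joins in each coordinate $i\in N_h$.
\end{definition}

For $g\in\cG$ this says that $g\colon\A^{\eps_g}\to\A$ is monotone and preserves finite meets in its normal coordinates. The signature is \emph{normal} if all coordinates are. Its algebras are then the normal LEs of \cite{CP19}, and the distributive ones are the normal DLEs of \cite{CPZ}. If every $N_h$ is empty, we get all monotone lattice expansions \cite{GH}. A \emph{BAE} is an algebra of a normal signature whose lattice is a Boolean algebra; its language also contains $\neg$.

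For a set $\Sigma$ of inequalities, $\Sigma\models\phi\leq\psi$ means that $\phi\leq\psi$ is valid in every $\cL$-algebra validating $\Sigma$, that is, that it belongs to the logic axiomatized by $\Sigma$.

\subsection{Canonical extensions}

We recall some facts from \cite{GH}. The \emph{canonical extension} $L^\delta$ of a bounded lattice $L$ is a complete lattice with $L$ as a bounded sublattice, determined up to isomorphism over $L$ by two properties:
\begin{itemize}
\item (denseness) each element is a join of meets, and a meet of joins, of elements of $L$;
\item (compactness) if $S,S'\subseteq L$ and $\bigwedge S\leq\bigvee S'$, then the same holds for some finite subsets of $S$ and $S'$.
\end{itemize}
Meets of subsets of $L$, which can be taken down-directed, are called \emph{closed}. One has $(L^\eta)^\delta=(L^\delta)^\eta$, and closedness in a product is coordinatewise. A monotone map $m\colon L\to M$ extends to a monotone map $m^\sigma\colon L^\delta\to M^\delta$, given for closed $k$ and arbitrary $u$ by
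\[
m^\sigma(k):=\bigwedge\{m(a)\mid k\leq a\in L\},\qquad m^\sigma(u):=\bigvee\{m^\sigma(k)\mid k\leq u,\ k\text{ closed}\}.
\]
If $S\subseteq L$ is down-directed, then by compactness each $a\in L$ above $\bigwedge S$ is above a member of $S$. Hence
\begin{equation}\label{eq:esakia}
m^\sigma\big(\textstyle\bigwedge S\big)=\bigwedge m[S]\qquad\text{for down-directed }S\subseteq L.
\end{equation}

The canonical extension $\A^\delta$ of an $\cL$-algebra interprets $h$ as the $\sigma$-extension of $h\colon\A^{\eta_h}\to\A^{\theta_h}$. In the usual notation this is $f^\sigma$ for $f\in\cF$ and $g^\pi$ for $g\in\cG$. A set $\Sigma$ is \emph{canonical} if $\A\models\Sigma$ implies $\A^\delta\models\Sigma$ for every $\A$. For an infinite cardinal $\kappa$, it is \emph{$\kappa$-canonical} if this holds whenever $|\A|\leq\kappa$. For Boolean languages, consequence and canonicity refer to BAEs.

\subsection{Sahlqvist and inductive inequalities}

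Identify the signs $+,-$ with $1,\partial$. The \emph{signed generation trees} of $\phi\leq\psi$ are the generation trees of $\phi$ and $\psi$, with roots signed $+$ and $-$ respectively. Children of $\wedge$ and $\vee$ inherit the sign of their parent, and the $i$th child of a node $h$ of sign $s$ has sign $s\cdot\eps_h(i)$. Given an order-type $\eps$ on the variables, a leaf $p$ is \emph{critical} if its sign is $\eps(p)$. A \emph{critical branch} is a path from a root down to a critical leaf. Each inner node belongs to exactly one column of the following table, where $f\in\cF$ and $g\in\cG$. SRA and SRR nodes together are called \emph{PIA} nodes.
\[
\begin{array}{c|c|c}
\text{Skeleton}&\text{SRA}&\text{SRR}\\ \hline
{+\vee},\ {-\wedge}&{+\wedge},\ {-\vee}&\\
+f,\ -g&+g,\ -f\ \text{ of arity }1&+g,\ -f\ \text{ of arity}\geq2
\end{array}
\]

\begin{definition}\label{def:ind}
Let $<_\Omega$ be a strict partial order on the variables. An inequality is \emph{$(\Omega,\eps)$-inductive} if the inner nodes of each critical branch, with leaf $p$ say, can be split into an upper part of Skeleton nodes and a lower part of PIA nodes, either possibly empty, so that:
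\begin{itemize}
\item[(I1)] at each SRR node of the lower part, the arguments off the branch contain no critical leaf, and contain only variables $q<_\Omega p$;
\item[(I2)] if the branch passes through a non-normal coordinate of a node $h\in\cF\cup\cG$, then that node is the lowest one of the upper part.
\end{itemize}
It is \emph{$\eps$-Sahlqvist} if moreover the lower parts contain only SRA nodes. For normal signatures, \emph{$(\Omega,\eps)$-d-inductive} and \emph{$\eps$-d-Sahlqvist} inequalities are defined in the same way, except that $+\wedge$ and $-\vee$ may also occur in the upper part, and $+\vee$ and $-\wedge$ may also occur in the lower part, where they count as SRR nodes. We omit $\Omega$ and $\eps$ when they are existentially quantified.
\end{definition}

In a normal signature (I2) is vacuous. The inductive inequalities are then those of \cite{CP19}, and the d-inductive ones form the larger class, suited to distributive lattices, that is called inductive in \cite{CPZ}.

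Up to composition with $\neg$, every connective of a BAE is a normal polyadic diamond. A \emph{Kripke frame} $\Fr$ has one relation for each of these diamonds, and $\Fr^+$ denotes its complex algebra. The only result of Sahlqvist theory used in our proofs is the classical theorem of \cite{GV}, in the formulation of \cite[Sections 6 and 7.1]{CPZ}.

\begin{prop}\label{prop:classical}
Let $\alpha\leq\beta$ be a d-inductive inequality in a normal signature.
\begin{enumerate}
\item There is a first-order sentence which holds in a Kripke frame $\Fr$ iff $\Fr^+\models\alpha\leq\beta$.
\item For every BAE $\B$, if $\B\models\alpha\leq\beta$ then $\B^\delta\models\alpha\leq\beta$.
\end{enumerate}
\end{prop}

\section{The GMT translations and their limits}\label{sec:gmt}

\subsection{Brief history}\label{ssec:history}

For the distributive setting we refer to the survey in \cite[Section 3.1]{CPZ}. Translating each variable according to an order-type is an idea of \cite{GNV}, developed in \cite{CPZ}, and we keep it.

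Without distributivity, the prototype is Goldblatt's translation of orthologic into $\mathsf{KTB}$ \cite{Go74}, whose modal companions are studied in \cite{Mi,Al}. Hartonas and Dunn \cite{HD} represent a lattice by a Galois connection between its filters and its ideals. Building on this, Hartonas translates lattice-based logics into two-sorted classical modal logic \cite{Ha19}, and obtains Sahlqvist \emph{correspondence} for distribution-free modal logics by reduction to the sorted setting \cite{Ha25}. These are the closest relatives of our translation. A similar splitting of a lattice into two sorts underlies the calculus of Greco and Palmigiano \cite{GP}. Translations into monotone modal logic and into modal logics with a non-classical base appear in \cite{dGV} and \cite{HM} respectively. To our knowledge, none of these works gives a transfer of canonicity of the kind proved here.

Two further ideas are borrowed. Marking only the changes of polarity in a formula is familiar from focusing in linear logic \cite{An}. Expressing a monotone operation as a composite of normal ones is the basis of the simulation of monotone modal logics in \cite{KW}.

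\subsection{Semantic analysis}

In \cite[Section 5.2]{CPZ}, a normal DLE $\A$ is related to a BAE $\B$ by a bounded lattice embedding $e\colon\A\to\B$ which has a left adjoint $c$ and a right adjoint $\iota$, and is suitably compatible with the operations. Call this a \emph{GMT embedding}. The target language has S4 modalities $\Box_\leq$ and $\Diamond_\geq$, interpreted as $e\iota$ and $ec$, and an inequality is valid in $\A$ iff any one of its parametric GMT translations is valid in $\B$.

Not every DLE has a GMT embedding. One might still hope that every logic has enough models that do. To see that this fails, take the normal signature with $\cF=\{\Diamond,\mathsf{k}\}$ and $\cG=\{\Box,\to\}$, where $\mathsf{k}$ is a constant, $\eps_\Diamond=\eps_\Box=1$ and $\eps_\to=(\partial,1)$. Let $\Sigma_0$ consist of the axioms of Heyting algebras and
\[
p\leq\Diamond p\vee\mathsf{k},\qquad p\wedge\Box(p\to\Diamond p)\leq\bot,\qquad\Box\mathsf{k}\leq\bot.
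\]

\begin{prop}\label{prop:obstruction}
The set $\Sigma_0$ has a nontrivial model and is not canonical. If $\A\models\Sigma_0$ and $e\colon\A\to\B$ is a GMT embedding, then $\A$ and $\B$ are trivial.
\end{prop}

\begin{proof}
Let $\mathbb{H}$ be the Heyting algebra consisting of $\varnothing$ and the cofinite subsets of $\omega\cup\{\infty\}$. Put $\mathsf{k}:=\omega$ and $\Diamond x:=\{n+1\mid n\in x\}$, where $\infty+1=\infty$. Put $\Box\top:=\top$, and $\Box x:=\varnothing$ for $x\neq\top$. These operations are normal, and the first and third inequalities are clearly valid. If $x\neq\varnothing$, the least natural number in $x$ is not in $\Diamond x$, so $\Box(x\to\Diamond x)=\varnothing$. Thus $\mathbb{H}\models\Sigma_0$.

Now let $\A\models\Sigma_0$, and suppose that there is a least $u\in\A$ with $u\vee\mathsf{k}=\top$. The first inequality gives $\Diamond u\vee\mathsf{k}=\top$, so $u\leq\Diamond u$. The second then gives $u=\bot$, so $\mathsf{k}=\top$. By the third, $\A$ is trivial.

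Such a least element exists in $\mathbb{H}^\delta$, whose lattice is the lattice of up-sets of a poset. Hence $\mathbb{H}^\delta\not\models\Sigma_0$. It also exists if $\A$ has a GMT embedding, since $c(\neg e(\mathsf{k}))\leq x$ iff $\neg e(\mathsf{k})\leq e(x)$ iff $x\vee\mathsf{k}=\top$. In that case $\A$ is trivial, and so is $\B$, because $e$ preserves the bounds.
\end{proof}

Over the targets of GMT embeddings, the translation of $\Sigma_0$ is therefore inconsistent, and so trivially canonical. Thus those translations are not faithful for all DLE-logics, and do not reflect canonicity.

\begin{remark}\label{rem:route}
In \cite[Section 7.2]{CPZ} it is proposed to strengthen Proposition \ref{prop:classical}(2) to the case in which $\Box_\leq$ and $\Diamond_\geq$ are defined only on $\B^\delta$, and send elements of $\B$ to open and closed elements respectively. This strengthening is false. Failures of this kind for subordination algebras are due to \cite[Section 4]{DHS}; here is one on a Priestley space. Order the one-point compactification $X=\omega\cup\{\infty\}$ by putting $\infty$ below the antichain $\omega$. Let $\B$ be its algebra of clopen sets, so that $\B^\delta=\mathcal{P}(X)$, and let $\Diamond_\leq:=\neg\Box_\leq\neg$. The Sahlqvist inequality $p\leq\Diamond_\leq\Box_\leq\Diamond_\leq p$ holds whenever $p$ is empty or meets $\omega$, hence for all clopen $p$. It fails for $p=\{\infty\}$.
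\end{remark}

\section{A general template for polarized translations}\label{sec:template}

From now on $\cL$ is an arbitrary signature. In this section we describe the target logic, the relation between algebras that replaces GMT embeddings, and the translation.

\subsection{The target logic}

Let $\cL^\circ$ be the \emph{normal Boolean} language with connectives $\cF^\circ:=\{\bD\}\cup\{f^\circ\mid f\in\cF\}$ and $\cG^\circ:=\{\bB\}\cup\{g^\circ\mid g\in\cG\}$. Here $\bD$ and $\bB$ are unary of order-type $1$, and $h^\circ$ has the arity and order-type of $h$. Write
\[
M^1:=\bB,\qquad M^\partial:=\bD,\qquad\gamma^1:=\bB\bD,\qquad\gamma^\partial:=\bD\bB.
\]
For a tuple $\ov p$ of arguments of $h^\circ$, let $\ov p[i]$ be the result of replacing $p_i$ by $\gamma^{\eta_h(i)}p_i$. Let $\T$ consist of the inequalities
\begin{gather}
p\leq\bB\bD p,\qquad\bD\bB p\leq p,\tag{T1}\\
\bD f^\circ(\ov p[i])\leq\bD f^\circ(\ov p)\quad(i\in N_f),\qquad
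\bB g^\circ(\ov p)\leq\bB g^\circ(\ov p[i])\quad(i\in N_g),\tag{T2}
\end{gather}
for $f\in\cF$, $g\in\cG$ and distinct variables $\ov p$. A \emph{$\T$-algebra} is a BAE for $\cL^\circ$ validating $\T$, and a \emph{$\T$-frame} is a Kripke frame whose complex algebra is a $\T$-algebra. The axioms (T1) are those of minimal tense logic: they say that $\bD$ is left adjoint to $\bB$.

\begin{lemma}\label{lem:T}
The members of $\T$ are inductive. Hence, if $\B$ is a $\T$-algebra, so is $\B^\delta$.
\end{lemma}

\begin{proof}
For (T1) take $\eps(p)=1$ and $\eps(p)=\partial$ respectively. For the instance of (T2) given by $h$ and $i$, take $\eps(p_i)=\eta_h(i)^\partial$, and for $j\neq i$ take $\eps(p_j)=\eta_h(j)$ and $p_j<_\Omega p_i$. On the side containing $\ov p[i]$, the critical leaves are the $p_j$ with $j\neq i$, and the two nodes above them are Skeleton nodes. On the other side only $p_i$ is critical, the two nodes above it are PIA nodes, and (I1) holds. Now apply Proposition \ref{prop:classical}(2).
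\end{proof}

\subsection{Presentations}

\begin{definition}\label{def:pres}
Let $\A$ be a bounded lattice with an operation for each connective of $\cL$. A BAE $\B$ for $\cL^\circ$ \emph{presents} $\A$ if there are maps $e^1,e^\partial\colon\A\to\B$ and $c^1,c^\partial\colon\B\to\A$ such that:
\begin{itemize}
\item[(P1)] for $\eta\in\{1,\partial\}$, we have $c^\eta e^\eta=\mathrm{id}$, and $c^\eta(b)\leq^\eta a$ iff $b\leq^\eta e^\eta(a)$;
\item[(P2)] $\bD=e^\partial c^1$ and $\bB=e^1c^\partial$;
\item[(P3)] $h=c^{\theta_h}\,h^\circ\,e^{\eta_h}$ for each $h\in\cF\cup\cG$.
\end{itemize}
For an order-type $\eta$, the maps $e^\eta$ and $c^\eta$ act on tuples coordinatewise.
\end{definition}

By (P1), the four maps are monotone, $c^\eta\colon\B^\eta\to\A^\eta$ preserves all existing joins, and $e^\eta\colon\A^\eta\to\B^\eta$ is an order-embedding preserving all existing meets. From (P1) and (P2) we get, for $\eta\in\{1,\partial\}$,
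\begin{equation}\label{eq:ids}
M^\eta=e^\eta c^{\eta^\partial},\qquad c^\eta M^\eta=c^{\eta^\partial},\qquad\gamma^\eta=e^\eta c^\eta,
\end{equation}
and also
\begin{equation}\label{eq:adj}
\bD b\leq b'\quad\text{iff}\quad c^1(b)\leq c^\partial(b')\quad\text{iff}\quad b\leq\bB b'.
\end{equation}
Since $b\leq^\eta\gamma^\eta b$, the converses of the inequalities (T2) hold by monotonicity. As $e^1$ and $e^\partial$ are injective, (T2) is therefore equivalent, given (P1) and (P2), to
\begin{equation}\label{eq:T2}
c^{\theta_h}h^\circ(\ov b[i])=c^{\theta_h}h^\circ(\ov b)\qquad\text{for all }h\in\cF\cup\cG,\ i\in N_h,\ \ov b\in\B^{n_h}.
\end{equation}

\begin{lemma}\label{lem:absorb}
Let the $\T$-algebra $\B$ present $\A$, and let $h\in\cF\cup\cG$. Suppose that $c^{\eta_h(i)}(b_i)=a_i$ for $i\in N_h$, and $b_i=e^{\eta_h(i)}(a_i)$ for $i\notin N_h$. Then $c^{\theta_h}h^\circ(\ov b)=h(\ov a)$.
\end{lemma}

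\begin{proof}
By \eqref{eq:T2}, each $b_i$ with $i\in N_h$ can in turn be replaced by $\gamma^{\eta_h(i)}b_i=e^{\eta_h(i)}(a_i)$ without changing the left-hand side. The claim is then (P3).
\end{proof}

\begin{prop}\label{prop:rho}
Every $\T$-algebra $\B$ presents an $\cL$-algebra $\rho\B$ with universe $\bB[\B]$. Every algebra presented by $\B$ is isomorphic to $\rho\B$.
\end{prop}

\begin{proof}
By (T1), $\bB\bD$ is a closure operator whose set of fixed points is $\bB[\B]$. This set is a bounded lattice $\rho\B$, with the finite meets of $\B$, and with finite joins obtained by applying $\bB\bD$ to those of $\B$. Let $e^1$ be the inclusion, $e^\partial$ the restriction of $\bD$, $c^1:=\bB\bD$ and $c^\partial:=\bB$. Then (P1) and (P2) follow from the adjunction. Define the operations by (P3); they are monotone.

To check normality, let $i\in N_h$ and $\eta:=\eta_h(i)$, and let $a$ be the join of a finite set $S$ in $(\rho\B)^\eta$. The join $b$ of $e^\eta[S]$ in $\B^\eta$ satisfies $c^\eta(b)=a$. Fix the other arguments $a_j$ of $h$, and give $h^\circ$ the arguments $e^{\eta_h(j)}(a_j)$ in those places. By Lemma \ref{lem:absorb} and the normality of $h^\circ$, in $(\rho\B)^{\theta_h}$ we have
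\[
h(\dots,a,\dots)=c^{\theta_h}h^\circ(\dots,b,\dots)=\bigvee_{s\in S}c^{\theta_h}h^\circ(\dots,e^\eta(s),\dots)=\bigvee_{s\in S}h(\dots,s,\dots).
\]

Finally, in any presentation of an algebra $\A$ by $\B$, the map $e^1$ is an order-embedding with image $e^1c^\partial[\B]=\bB[\B]$. Moreover $e^1c^1=\bB\bD$, $e^1c^\partial=\bB$ and $e^\partial=\bD e^1$. So $e^1$ identifies the four maps with those defined above, and by (P3) it is an isomorphism onto $\rho\B$.
\end{proof}

\subsection{The translation}

Fix an order-type $\eps$ on the variables. Define the \emph{polarity} $\theta(\phi)\in\{1,\partial\}$ of a formula by
\[
\theta(p):=\eps(p)^\partial,\quad\theta(\bot)=\theta(\phi\vee\psi):=1,\quad\theta(\top)=\theta(\phi\wedge\psi):=\partial,\quad\theta(h(\ov\phi)):=\theta_h.
\]
We define $\cL^\circ$-formulas $\phi^\circ$, $\tau^1(\phi)$ and $\tau^\partial(\phi)$ by simultaneous recursion:
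\[
\tau^\eta(\phi):=\begin{cases}\phi^\circ&\text{if }\eta=\theta(\phi),\\ M^\eta\phi^\circ&\text{otherwise,}\end{cases}
\qquad\quad
\begin{aligned}
\phi^\circ&:=\phi\quad\text{if $\phi$ is $\bot$, $\top$ or a variable},\\
(\phi\vee\psi)^\circ&:=\tau^1(\phi)\vee\tau^1(\psi),\\
(\phi\wedge\psi)^\circ&:=\tau^\partial(\phi)\wedge\tau^\partial(\psi),\\
(h(\ov\phi))^\circ&:=h^\circ(\alpha_1,\dots,\alpha_{n_h}),
\end{aligned}
\]
where, writing $\eta$ for $\eta_h(i)$,
\[
\alpha_i:=\tau^\eta(\phi_i)\ \text{ if }i\in N_h,\qquad\qquad\alpha_i:=M^\eta\tau^{\eta^\partial}(\phi_i)\ \text{ if }i\notin N_h.
\]
The \emph{polarized translation} $\tau_\eps(\phi\leq\psi)$ of an inequality is
\[
\bD\tau^1(\phi)\leq\tau^\partial(\psi).
\]

\begin{example}
Let $\Diamond\in\cF$ and $\Box\in\cG$ be normal and of order-type $1$, and let $\eps(p)=\partial$. The translation of $\Box\Diamond p\leq\Diamond p$ is $\bD\bB\Box^\circ\bD\Diamond^\circ p\leq\bD\Diamond^\circ p$, which is again $\eps$-Sahlqvist.
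\end{example}

The next proposition adapts the template of \cite[Section 4]{CPZ}.

\begin{prop}\label{prop:template}
Let the $\T$-algebra $\B$ present $\A$. For every $\eps$ and every $\cL$-inequality $\phi\leq\psi$,
\[
\A\models\phi\leq\psi\quad\text{iff}\quad\B\models\tau_\eps(\phi\leq\psi).
\]
\end{prop}

\begin{proof}
Given a valuation $U$ in $\B$, define a valuation $V$ in $\A$ by $V(p):=c^{\theta(p)}(U(p))$. Every valuation in $\A$ arises in this way, since $c^1$ and $c^\partial$ are onto. We show by induction on $\chi$ that
\begin{equation}\label{eq:truth}
c^\eta\big(\val{\tau^\eta(\chi)}_U\big)=\val{\chi}_V\qquad\text{for both }\eta\in\{1,\partial\}.
\end{equation}
By the second identity in \eqref{eq:ids}, at each step it suffices to treat $\eta=\theta(\chi)$, for which $\tau^\eta(\chi)=\chi^\circ$. For variables this is the definition of $V$. The cases of $\bot$ and $\vee$ hold because $c^1$ preserves finite joins, and those of $\top$ and $\wedge$ because $c^\partial$ preserves finite meets.

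Let $\chi=h(\ov\chi)$, and write $\eta$ for $\eta_h(i)$. If $i\in N_h$, the induction hypothesis gives $c^\eta(\val{\alpha_i}_U)=\val{\chi_i}_V$. If $i\notin N_h$, the induction hypothesis and the first identity in \eqref{eq:ids} give $\val{\alpha_i}_U=e^\eta(\val{\chi_i}_V)$. Lemma \ref{lem:absorb} now yields \eqref{eq:truth}.

By \eqref{eq:adj} and \eqref{eq:truth}, $\bD\val{\tau^1(\phi)}_U\leq\val{\tau^\partial(\psi)}_U$ iff $\val{\phi}_V\leq\val{\psi}_V$, and the statement follows.
\end{proof}

\section{Instantiations of the template}\label{sec:inst}

We now show that Proposition \ref{prop:template} applies to every $\cL$-algebra, and that it continues to apply after taking canonical extensions.

\subsection{Arbitrary lattice expansions}

The following construction is an algebraic version of the representation by filters and ideals in \cite{HD}. The point is that the Boolean algebra generated by the principal down-sets is small enough for each of its members to have a join, and large enough to be closed under all the operators we need.

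\begin{prop}\label{prop:rep}
Every $\cL$-algebra $\A$ is presented by a $\T$-algebra $\B$ with $|\B|\leq\max(|\A|,\aleph_0)$.
\end{prop}

\begin{proof}
Let $A$ be the universe of $\A$. For $\eta\in\{1,\partial\}$, let ${\downarrow}^\eta$ denote downward closure in $\A^\eta$, and let $D_\eta$ be the Boolean subalgebra of $\mathcal{P}(A)$ generated by the sets ${\downarrow}^\eta a$ with $a\in A$.

\smallskip\noindent\emph{Claim.} Each $S\in D_\eta$ has a finite subset $S^0$ with $S\subseteq{\downarrow}^\eta S^0$. In particular $S$ has a join in $\A^\eta$, namely that of $S^0$.

Indeed, the principal down-sets of $\A^\eta$ are closed under finite intersections. By disjunctive normal form, $S$ is thus a finite union of nonempty sets of the form ${\downarrow}^\eta a\setminus{\downarrow}^\eta E$. Each such set has $a$ as its greatest element, since $a\in{\downarrow}^\eta E$ would make it empty. These elements $a$ form $S^0$.

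\smallskip\noindent\emph{The adjunctions.} Let $\B$ be the Boolean algebra of pairs $b=(b_1,b_\partial)\in D_1\times D_\partial$, ordered by inclusion in the first component and by \emph{reverse} inclusion in the second. Thus, for both values of $\eta$,
\[
b\leq^\eta b'\quad\text{iff}\quad b_\eta\subseteq b'_\eta\ \text{ and }\ b_{\eta^\partial}\supseteq b'_{\eta^\partial}.
\]
The cardinality bound is clear. Using the Claim, define
\[
e^1(a):=({\downarrow}^1a,\varnothing),\qquad e^\partial(a):=(\varnothing,{\downarrow}^\partial a),\qquad c^\eta(b):=\text{the join of $b_\eta$ in $\A^\eta$}.
\]
Then $c^\eta e^\eta=\mathrm{id}$, and $b\leq^\eta e^\eta(a)$ iff $b_\eta\subseteq{\downarrow}^\eta a$ iff $c^\eta(b)\leq^\eta a$. So (P1) holds. Define $\bD$ and $\bB$ by (P2). By \eqref{eq:adj} they are adjoint, so they are normal and satisfy (T1).

\smallskip\noindent\emph{The operators.} Fix $h$ and write $n,\theta,\eta$ for $n_h,\theta_h,\eta_h$. Given $\ov b\in\B^n$, let $S_i\in D_{\eta(i)}$ be the $\eta(i)$-component of its $i$th entry. Define $h^\circ(\ov b)$ by its two components:
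\[
h^\circ(\ov b)_\theta:={\downarrow}^\theta h[S_1\times\dots\times S_n],\qquad h^\circ(\ov b)_{\theta^\partial}:=A.
\]
As $h\colon\A^\eta\to\A^\theta$ is monotone, the first set equals ${\downarrow}^\theta h[S_1^0\times\dots\times S_n^0]$. This is a finite union of principal down-sets, so it belongs to $D_\theta$. It depends on each $S_i$ in a way that preserves finite unions. For $\zeta\in\{1,\partial\}$, finite joins in $\B^\zeta$ are unions in the $\zeta$-component and intersections in the other. Hence $h^\circ\colon\B^\eta\to\B^\theta$ preserves finite joins in every coordinate, and $\B$ is a BAE.

By definition, $c^\theta h^\circ(\ov b)$ is the join of $h[S_1\times\dots\times S_n]$ in $\A^\theta$. If $\ov b=e^\eta(\ov a)$, this set has greatest element $h(\ov a)$, which proves (P3).

Finally let $i\in N_h$, and let $a$ be the join of $S_i$ in $\A^{\eta(i)}$. Then $a$ is the join of the finite set $S_i^0$. So, for fixed values of the other arguments, $h(\dots,a,\dots)$ is the join in $\A^\theta$ of the elements $h(\dots,x,\dots)$ with $x\in S_i$. Replacing $S_i$ by $\{a\}$ therefore does not change the upper bounds of $h[S_1\times\dots\times S_n]$. This means that $c^\theta h^\circ(\ov b)$ depends on the $i$th entry of $\ov b$ only through its image under $c^{\eta(i)}$. Since $c^{\eta(i)}\gamma^{\eta(i)}=c^{\eta(i)}$, we obtain \eqref{eq:T2}, and hence (T2).
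\end{proof}

\begin{cor}\label{cor:frames}
Let $\A$ be a complete $\cL$-algebra in which each $h\colon\A^{\eta_h}\to\A^{\theta_h}$ preserves arbitrary joins in its normal coordinates. Then $\A\cong\rho(\Fr^+)$ for some $\T$-frame $\Fr$.
\end{cor}

\begin{proof}
Repeat the construction with $D_1=D_\partial=\mathcal{P}(A)$. The Claim was used for the existence of joins, for closure under the $h^\circ$, and for the preservation of the join of $S_i$. Closure is now automatic, and the other two hold by assumption. The resulting $\T$-algebra is complete and atomic, and its operators preserve arbitrary joins coordinatewise. It is thus isomorphic to a complex algebra \cite{JT}, and Proposition \ref{prop:rho} applies.
\end{proof}

\subsection{Canonical extensions}

The next result holds for every $\T$-algebra, and not only for those constructed above. This is what allows canonicity to be both preserved and reflected.

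\begin{prop}\label{prop:lift}
For every $\T$-algebra $\B$, we have $\rho(\B^\delta)\cong(\rho\B)^\delta$. Hence, if $\B$ presents $\A$, then $\B^\delta$ presents $\A^\delta$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:T}, $\B^\delta$ is a $\T$-algebra. Let $\A:=\rho\B$ and $\bbC:=\rho(\B^\delta)$. The four maps and the operations in Proposition \ref{prop:rho} are given by terms, and $\B$ is a subalgebra of $\B^\delta$. So $\A$ is a subalgebra of $\bbC$, and the maps $e^\eta,c^\eta$ for $\bbC$ extend those for $\A$. Being the set of fixed points of a closure operator on $\B^\delta$, the lattice $\bbC$ is complete, with the meets of $\B^\delta$.

We first show that for $\eta\in\{1,\partial\}$,
\begin{equation}\label{eq:cont}
c^\eta\big(\textstyle\bigwedge S\big)=\bigwedge c^\eta[S]\qquad\text{for down-directed }S\subseteq\B^\eta,
\end{equation}
where the meets are taken in $(\B^\delta)^\eta$ and $\bbC^\eta$ respectively. For $\eta=1$ we have $\bB\bD\bigwedge S=\bB\bigwedge\bD[S]=\bigwedge\bB\bD[S]$, by \eqref{eq:esakia} and because $\bB$ is a right adjoint. For $\eta=\partial$, applying \eqref{eq:esakia} to $\bB\colon\B^\partial\to\B^\partial$ gives $\bB\bigvee S=\bigvee\bB[S]$ in $\B^\delta$. This element lies in $\bbC$, so it is also the join of $\bB[S]$ in $\bbC$. This proves \eqref{eq:cont}. In particular, $c^\eta$ sends closed elements of $(\B^\delta)^\eta$ to meets in $\bbC^\eta$ of elements of $\A$.

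\smallskip\noindent\emph{Denseness.} Let $u\in\bbC$. In $(\B^\delta)^\eta$, the element $e^\eta(u)$ is a join of closed elements. Since $c^\eta$ preserves joins, $u=c^\eta e^\eta(u)$ is, in $\bbC^\eta$, a join of meets of elements of $\A$. The two values of $\eta$ give the two halves of denseness.

\smallskip\noindent\emph{Compactness.} Let $S,S'\subseteq\A$ with $\bigwedge S\leq\bigvee S'$ in $\bbC$. We may assume that $S$ is closed under finite meets and $S'$ under finite joins. The map $e^\partial\colon\bbC\to\B^\delta$ is the restriction of $\bD$ and preserves joins. With \eqref{eq:esakia} this gives
\[
\textstyle\bigwedge\bD[S]=\bD\bigwedge S\leq\bigvee\bD[S']\qquad\text{in }\B^\delta.
\]
By compactness of $\B^\delta$ and directedness, $\bD s\leq\bD s'$ for some $s\in S$ and $s'\in S'$. Applying $\bB$ yields $s\leq s'$. So, as a lattice, $\bbC$ is the canonical extension of $\A$.

\smallskip\noindent\emph{Operations.} Fix $h$ and write $\theta,\eta$ for $\theta_h,\eta_h$. We must show that $h^\bbC=c^\theta h^\circ e^\eta$ is the $\sigma$-extension $h^\sigma$ of $h^\A\colon\A^\eta\to\A^\theta$. Below, orders, meets and joins are those of $\bbC^\eta$, $(\B^\delta)^\eta$, $(\B^\delta)^\theta$ and $\bbC^\theta$, as appropriate.

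Let $k\in\bbC^\eta$ be closed, and let $S:=\{a\in\A^\eta\mid k\leq a\}$. The sets $S$, $e^\eta[S]\subseteq\B^\eta$ and $h^\circ e^\eta[S]\subseteq\B^\theta$ are down-directed. Using in turn that $e^\eta$ preserves meets, \eqref{eq:esakia} for $h^\circ$, and \eqref{eq:cont}, we get
\[
\textstyle h^\bbC(k)=c^\theta h^\circ\big(\bigwedge e^\eta[S]\big)=c^\theta\big(\bigwedge h^\circ e^\eta[S]\big)=\bigwedge h^\A[S]=h^\sigma(k).
\]
Since $h^\bbC$ is monotone, it follows that $h^\sigma(u)\leq h^\bbC(u)$ for all $u\in\bbC^\eta$. Conversely, $h^\circ$ is a $\sigma$-extension and $c^\theta$ preserves joins, so
\[
h^\bbC(u)=\bigvee\{c^\theta h^\circ(x)\mid x\leq e^\eta(u),\ x\text{ closed in }(\B^\delta)^\eta\}.
\]
For each such $x$, the element $k:=c^\eta(x)$ is closed by \eqref{eq:cont}, and (P1) gives $k\leq u$ and $x\leq e^\eta(k)$. Hence $c^\theta h^\circ(x)\leq h^\bbC(k)=h^\sigma(k)\leq h^\sigma(u)$. Thus $h^\bbC=h^\sigma$.

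The last assertion follows by Proposition \ref{prop:rho}.
\end{proof}

\section{Correspondence via translation}\label{sec:corr}

We turn to the syntactic behaviour of the translation. The first two results of this section are also needed for canonicity.

\begin{prop}\label{prop:shape}
An $\cL$-inequality $\phi\leq\psi$ is $(\Omega,\eps)$-inductive (resp.\ $\eps$-Sahlqvist) iff $\tau_\eps(\phi\leq\psi)$ is $(\Omega,\eps)$-d-inductive (resp.\ $\eps$-d-Sahlqvist).
\end{prop}

\begin{proof}
The trees of the translation arise from the original ones by renaming each $h$ as $h^\circ$ and inserting nodes $\bD$ and $\bB$. This changes neither the signs and classes of the original nodes, nor the critical leaves, nor the leaves below any given argument of an original node. An inserted node $M^\eta$ of sign $s$ is an SRA node if $s=\eta$, and a Skeleton node otherwise. The outermost $+\bD$ on the left is a Skeleton node and can be ignored.

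Treat $\vee$ and $\wedge$ as connectives with normal coordinates and with $\eta_\vee=(1,1)$ and $\eta_\wedge=(\partial,\partial)$; their translation clauses then have the same form as that for $h$. Give each original node the polarity of its subformula. An inner node is a Skeleton node iff its sign equals its polarity, and a variable is critical iff its sign differs from its polarity. Call a node on a critical branch \emph{low} if it is a PIA node or the leaf. So the low nodes are those whose sign and polarity differ.

Consider an edge of a critical branch, from a node $m$ to its $i$th child $n$. Let $\eta:=\eta_m(i)$, and let $s$ be the sign of $n$. Then $s=\operatorname{sign}(m)\cdot\theta(m)\cdot\eta$, so $s=\eta$ iff $m$ is a Skeleton node. If $\theta(n)\neq\eta$, the translation inserts just $M^\eta$ on this edge. If $\theta(n)=\eta$, it inserts nothing when the coordinate is normal, and $M^\eta M^{\eta^\partial}$ otherwise. The inserted nodes, from top to bottom, are therefore as follows.
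\[
\begin{array}{cc|c|c}
m&n&\text{normal coordinate}&\text{non-normal coordinate}\\ \hline
\text{Skeleton}&\text{Skeleton}&\text{none}&\text{SRA, Skeleton}\\
\text{Skeleton}&\text{low}&\text{SRA}&\text{SRA}\\
\text{PIA}&\text{Skeleton}&\text{Skeleton}&\text{Skeleton}\\
\text{PIA}&\text{low}&\text{none}&\text{Skeleton, SRA}
\end{array}
\]
A root of sign $s$ is translated by $\tau^s$, so it behaves as a child in a normal coordinate of a Skeleton node. In particular, an SRA node is always inserted just above the topmost low node.

Suppose that the original branch splits as in Definition \ref{def:ind}. By the table and (I2), that SRA node is the only insertion. Adding it to the lower part gives a splitting of the translated branch, with the same SRR nodes, and (I1) persists.

Conversely, suppose that the translated branch splits. Then no inserted SRA node lies above an inserted Skeleton node. This excludes every entry of the table which contains an inserted Skeleton node. So the original branch consists of Skeleton nodes followed by low nodes, and satisfies (I2). Its PIA nodes lie below an inserted SRA node, and hence belong to the lower part of the translated branch. Therefore (I1), or the absence of SRR nodes, is inherited.
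\end{proof}

Over distributive lattices we want the larger class of d-inductive inequalities. Distributivity says that $\wedge$ and $\vee$ are themselves normal operations, so we can add them to the signature. For normal $\cL$, let $\cL^d$ extend $\cL$ by normal binary connectives $\sqcap\in\cF$ and $\sqcup\in\cG$ of order-type $(1,1)$. Let $\A^d$ be the expansion of $\A$ by $\sqcap:=\wedge$ and $\sqcup:=\vee$. If $\A$ is distributive, then $\A^d$ is an $\cL^d$-algebra.

\begin{lemma}\label{lem:dist}
Let $\cL$ be normal.
\begin{enumerate}
\item Every $(\Omega,\eps)$-d-inductive $\cL$-inequality becomes an $(\Omega,\eps)$-inductive $\cL^d$-inequality when suitable occurrences of $\wedge$ and $\vee$ are replaced by $\sqcap$ and $\sqcup$ respectively.
\item For every distributive $\cL$-algebra $\A$, we have $(\A^d)^\delta=(\A^\delta)^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Z$ be the set of inner nodes which, together with all their ancestors, are of the form $\pm\wedge$, $\pm\vee$, $+f$ or $-g$. Inside $Z$, replace $+\wedge$ by $+\sqcap$ and $-\vee$ by $-\sqcup$. Outside $Z$, replace $+\vee$ by $+\sqcup$ and $-\wedge$ by $-\sqcap$. Signs are unchanged. On a critical branch, the nodes in $Z$ form a top segment which contains the old upper part, and they are now all Skeleton nodes. The remaining inner nodes belong to the old lower part, and they are now all PIA nodes. Those among them which are now SRR nodes already counted as such, so they satisfy (I1).

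(2) For closed $k,k'$, the definition gives $k\sqcap^\sigma k'=k\wedge k'$. So $u\sqcap^\sigma u'$ is below $u\wedge u'$, and above every closed $k\leq u\wedge u'$. By denseness it equals $u\wedge u'$. The case of $\sqcup$ is dual.
\end{proof}

\begin{example}
The inequality $\Box q\wedge\Diamond p\leq\Diamond(q\wedge p)$ of positive modal logic is d-Sahlqvist for $\eps(p)=\eps(q)=1$. The lemma turns it into $\Box q\sqcap\Diamond p\leq\Diamond(q\wedge p)$. The translation of this is the classical Sahlqvist inequality $\bD(\bB\Box^\circ q\sqcap^\circ\Diamond^\circ\bB p)\leq\bD\Diamond^\circ\bB(q\wedge p)$.
\end{example}

Say that an $\cL$-inequality is \emph{valid} in a $\T$-frame $\Fr$ if it is valid in $\rho(\Fr^+)$. By Corollary \ref{cor:frames}, this relational semantics accounts for all complete algebras whose normal coordinates are completely additive.

\begin{theorem}[Correspondence via translation]\label{thm:corr}
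In every signature, each inductive inequality has a first-order correspondent on $\T$-frames, namely the classical correspondent of its polarized translation.
\end{theorem}

\begin{proof}
Let $\phi\leq\psi$ be $(\Omega,\eps)$-inductive. By Proposition \ref{prop:template}, $\rho(\Fr^+)\models\phi\leq\psi$ iff $\Fr^+\models\tau_\eps(\phi\leq\psi)$. By Propositions \ref{prop:shape} and \ref{prop:classical}(1), the latter is a first-order condition on $\Fr$.
\end{proof}

\section{Canonicity via translation}\label{sec:canon}

\subsection{Canonicity transfer for arbitrary inequalities}

A \emph{translation} of a set $\Sigma$ of $\cL$-inequalities is a set $\Sigma^\circ$ consisting of $\T$ together with one inequality $\tau_\eps(\phi\leq\psi)$ for each member $\phi\leq\psi$ of $\Sigma$. The order-type $\eps$ is arbitrary, and may vary from one member to another.

\begin{theorem}[Preservation and reflection of canonicity]\label{thm:exact}
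Let $\cL$ be any signature, $\Sigma$ any set of $\cL$-inequalities, and $\Sigma^\circ$ any translation of $\Sigma$.
\begin{enumerate}
\item For all $\phi,\psi$ and $\eps$, we have $\Sigma\models\phi\leq\psi$ iff $\Sigma^\circ\models\tau_\eps(\phi\leq\psi)$.
\item $\Sigma$ is canonical iff $\Sigma^\circ$ is canonical.
\item For each infinite cardinal $\kappa$, $\Sigma$ is $\kappa$-canonical iff $\Sigma^\circ$ is $\kappa$-canonical.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the pairs $(\A,\B)$ in which $\B$ is a $\T$-algebra presenting the $\cL$-algebra $\A$. Every $\cL$-algebra occurs in such a pair by Proposition \ref{prop:rep}, and every $\T$-algebra does by Proposition \ref{prop:rho}. In both cases, if the given algebra has cardinality at most $\kappa$, then its partner can be chosen so too. Every BAE validating $\Sigma^\circ$ is a $\T$-algebra.

For each pair, Proposition \ref{prop:template} shows that $\A\models\Sigma$ iff $\B\models\Sigma^\circ$, and that $\A\models\phi\leq\psi$ iff $\B\models\tau_\eps(\phi\leq\psi)$. This proves (1).

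By Lemma \ref{lem:T} and Proposition \ref{prop:lift}, $(\A^\delta,\B^\delta)$ is again such a pair. Hence both vertical equivalences below hold:
\[
\begin{array}{ccc}
\A\models\Sigma&\qquad\qquad&\A^\delta\models\Sigma\\
\Updownarrow&&\Updownarrow\\
\B\models\Sigma^\circ&&\B^\delta\models\Sigma^\circ.
\end{array}
\]
So $\A$ is a counterexample to the canonicity of $\Sigma$ iff $\B$ is a counterexample to the canonicity of $\Sigma^\circ$. This proves (2) and (3).
\end{proof}

Goldblatt \cite{Go18} studies how large an algebra must be to witness that a variety of lattice expansions is not canonical. Item (3) reduces this question to the Boolean case.

\begin{cor}
If every $\kappa$-canonical set of $\cL^\circ$-inequalities is canonical, then so is every $\kappa$-canonical set of $\cL$-inequalities.
\end{cor}

\begin{proof}
If $\Sigma$ is $\kappa$-canonical, so is $\Sigma^\circ$ by (3). Then $\Sigma^\circ$ is canonical, and so is $\Sigma$ by (2).
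\end{proof}

\subsection{Canonicity transfer to inductive inequalities}

\begin{theorem}[Canonicity via translation]\label{thm:transfer}
The classical canonicity theorem, Proposition \ref{prop:classical}(2), transfers along polarized translations as follows.
\begin{enumerate}
\item In every signature $\cL$, each inductive inequality valid in an $\cL$-algebra $\A$ is valid in $\A^\delta$.
\item In every normal signature, each d-inductive inequality valid in a normal DLE $\A$ is valid in $\A^\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\phi\leq\psi$ be $(\Omega,\eps)$-inductive. By Lemma \ref{lem:T} and Proposition \ref{prop:shape}, all members of $\T\cup\{\tau_\eps(\phi\leq\psi)\}$ are d-inductive. This set is therefore canonical by Proposition \ref{prop:classical}(2). By Theorem \ref{thm:exact}(2), so is $\phi\leq\psi$.

(2) Let $\phi\leq\psi$ be d-inductive and valid in $\A$, and let $\phi'\leq\psi'$ be the inductive $\cL^d$-inequality given by Lemma \ref{lem:dist}(1). It is valid in the $\cL^d$-algebra $\A^d$. By (1) and Lemma \ref{lem:dist}(2), it is valid in $(\A^d)^\delta=(\A^\delta)^d$. That is, $\A^\delta\models\phi\leq\psi$.
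\end{proof}

\begin{remark}
Item (2) is the transfer sought in \cite[Sections 7.2 and 8]{CPZ}, obtained with a different translation. The transfer in \cite[Section 7.1]{CPZ} covers the case in which $\A$ is an expansion of a bi-Heyting algebra, and that in \cite[Section 5]{DP} the case in which the inequality is transferable. Here $\B$ is always an ordinary BAE, closed under all operators of the target language, so no strengthening of the classical theorem is needed.
\end{remark}

\section{Conclusions and further directions}\label{sec:concl}

\subsection*{Contributions}
Every monotone lattice expansion is isomorphic to $\rho\B$ for a Boolean algebra with normal operators $\B$, and $\rho$ commutes with canonical extensions. This provides the link between the two kinds of algebras asked for in \cite{GNV}, with two order-embeddings in place of one lattice embedding. As a result, every logic of such algebras has a classical normal modal companion which is canonical exactly when the logic is. The transfer theorems of \cite{CPZ,DP} extend to all inductive inequalities, over distributive and non-distributive lattices alike.

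\subsection*{Further directions}
Proposition \ref{prop:template} and Theorem \ref{thm:exact}(1) show that decidability, the finite model property and Kripke completeness pass from the logic of $\Sigma^\circ$ to that of $\Sigma$. We have not determined when they pass in the other direction. We also do not know whether there is an analogue of Theorem \ref{thm:exact} for the slanted algebras of \cite{DP}. By Remark \ref{rem:route}, a translation for those could not preserve the shape of every Sahlqvist inequality.

\subsection*{Blok-Esakia theorems}
A uniform Blok-Esakia theorem for DLE-logics is suggested in \cite[Section 8]{CPZ}. Proposition \ref{prop:obstruction} shows that it cannot be based on embeddings with both adjoints, since some DLE-logics then have no companion at all. For polarized translations companions always exist, and the structure of the set of companions of a given logic remains to be studied.

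\end{document}
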